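\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\by}{{\bm y}}
\newcommand{\bc}{{\bm c}}
\newcommand{\be}{{\bm e}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\br}{{\bm r}}
\newcommand{\bff}{{\bm f}}
\newcommand{\bs}{{\bm \sigma}}
\newcommand{\B}{{\bf B}}
\newcommand{\I}{{\bf I}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bcurl}{\operatorname{\mathbf{curl}}}
\newcommand{\curl}{\operatorname{curl}}
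\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tbar}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}

\begin{document}

\title[Surface Stokes flow on rough geometries]{An optimally convergent stream function method for the surface Stokes problem on arbitrary meshes and rough geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error of a finite element method for the Laplace--Beltrami equation is bounded by the approximation error of the space plus the $L^2$ error of the metric. Given an upper bound for this sum, we construct a method for the surface Stokes and Navier--Stokes equations whose $L^2$ velocity error obeys the same estimate. The result holds on closed surfaces of any genus and for elements of any degree. It requires no shape regularity, no normals, and no control of derivatives of the discrete metric. The discrete velocity is exactly tangential and divergence-free, and the Stokes system is positive definite. The main tool is a formula that recovers the Gauss curvature from scalar Laplace--Beltrami solves, with an $H^{-2}$ error that is linear in the error of the metric. We also show that interior penalty methods are not robust in this sense. If the vertices of a mesh are displaced at random by $\delta$, the $C^0$ interior penalty velocity converges for $\delta\ll h^{3/2}$ but tends to zero for $h^{3/2}\ll\delta\ll h$. The new method converges in both ranges.
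\end{abstract}

\maketitle

\section{Introduction}

Let $(\Gamma,g)$ be a smooth, closed, connected, oriented Riemannian surface of genus $\mathfrak g\ge0$, for instance a surface in $\bbR^3$. Given a tangential force $\bff$, we look for a tangential velocity $\bu$ and a pressure $p$ with
\begin{equation}\label{eqn:Stokes}
-\dv E(\bu)+\bu+\nabla p=\bff,\qquad \dv\bu=0\qquad\text{on }\Gamma .
\end{equation}
All derivatives are covariant, and $E(\bu)$ is the symmetric part of $\nabla\bu$. This system and its Navier--Stokes counterpart are the basic models of flow in membranes, films and fluid interfaces.

A computation takes place on an approximate surface $\Gamma_h$, whose metric $g_h$ may come from a level set function, from an image, or from another computation. For scalar problems this causes little difficulty. If $g_h$ is uniformly equivalent to $g$, then Strang's lemma bounds the $H^1$ error for a smooth solution of the Laplace--Beltrami equation by
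\begin{equation}\label{eqn:etaIntro}
\eta=\|g-g_h\|_{L^2(\Gamma)}+\text{(best approximation error)};
\end{equation}
compare \cite{Dziuk,Demlow09,HPW}. The shape of the elements matters only through the second term, and the first term need not be related to the mesh size.

Much more is assumed in the analysis of \eqref{eqn:Stokes}. One family of methods uses continuous velocities with values in $\bbR^3$ and imposes tangentiality weakly \cite{HP,JORZ}. A second uses tangential velocities and gives up $H^1$ conformity \cite{BDL,LLS,DN,KNP,DK}. A third uses a stream function \cite{NVW,Reusken,BR,BLvBW}. In this last family, Neilan and Wan \cite{NW} introduced a $C^0$ interior penalty (IP) method for simply connected surfaces in which the Gauss curvature $K$ does not appear. For elements of degree $k$ on an interpolating surface of degree $k_g$, they bound the $L^2$ velocity error by $h^k+h^{k_g+1}+h^{2k_g-1}$. Optimal geometric estimates have since been proved for related schemes; see Wu and Zhou \cite{WZ} and Demlow and Kilicer \cite{DK}. To our knowledge, every analysis that accounts for the geometric error assumes a shape-regular surface or bulk mesh. It also assumes a geometry at least as accurate as linear interpolation, with distance $O(h^2)$ and normal error $O(h)$.

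There is a real obstruction behind the second assumption, because $E(\bu)$ contains derivatives of the metric. Suppose that the vertices of an interpolating polyhedron are moved along the normal by random amounts of size $\delta$. The scalar method converges whenever $\delta\ll h$. We prove in Theorem \ref{thm:lock} that the $C^0$ IP method converges for $\delta\ll h^{3/2}$, but that its velocity tends to \emph{zero} for $h^{3/2}\ll\delta\ll h$. The proof of this locking also applies to $\bm H(\dv)$-conforming IP methods. Although these schemes contain no curvature term, they feel the angle defects of the mesh as friction.

In this paper we show that surface flows can nevertheless be computed under the hypotheses of the scalar problem, and with the same accuracy. We construct a discrete curvature $K_h$ and an exactly tangential, divergence-free velocity $\bu_h$ such that, for an integer $k\ge 2$,
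\begin{equation}\label{eqn:mainIntro}
\|K-K_h\|_{H^{-2}(\Gamma)}\le C\eta,\qquad
\|\bu-\bu_h\|_{L^2(\Gamma)}\le C\eta\,\|\bff\|_{H^{k-2}(\Gamma)}
\end{equation}
(Theorems \ref{thm:K} and \ref{thm:Stokes}). Here $\eta$ is the quantity \eqref{eqn:etaIntro}, with the approximation error taken over the unit ball of divergence-free $H^k$ fields. The constant does not depend on the mesh, and neither term of $\eta$ can be improved. On the meshes of \cite{NW} the velocity error is $O(h^k+h^{k_g+1})$. With quadratic elements it is $O(h^2)$ on marching tetrahedra meshes, $O(R^2)$ on inscribed triangulations with circumradii at most $R$, and $O(h^2+\delta^2/h^2)$ on the random meshes above. The same rates hold for eigenvalues, for Killing fields, and for smooth solutions of the time-dependent Navier--Stokes equations.

Our bilinear form is the Ciarlet--Raviart form \cite{CR}, which was adapted to surfaces in \cite{NVW,Reusken}. Brandner and Reusken \cite{BR} analyzed it for simply connected surfaces with exact geometry. Harmonic fields are added as in \cite{BLW,BLvBW}. The part of this form that does not contain $K$ is a Hodge Laplacian, whose stability under uniformly small changes of the metric is known from finite element exterior calculus \cite{HS}. What is new here is the construction of $K_h$, together with an analysis that uses no inverse or trace inequality.

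The usual discrete curvature is the curvature of $g_h$ itself, that is, the angle defect and its higher-order analogues. It converges for suitable interpolants of $g$ on shape-regular meshes \cite{CMS,GNSW,GN}. Under our hypotheses the curvature of $g_h$ can have the wrong distributional limit (Remark \ref{rem:defect}). We instead express $K$ through the lengths, angles and vorticities of a few low eigenfields, which are stable under rough perturbations of $g$. The idea of reading curvature off the Laplacian appears in diffusion geometry \cite{Jones}, and an estimator based on volumes of balls that tolerates metric errors is given in \cite{HB}. We know of no earlier estimate like the first one in \eqref{eqn:mainIntro}.

The method has some costs. It needs an upper bound for $\eta$, which is unavoidable (Remark \ref{rem:tau}). In genus zero, the number of eigenfields must exceed a threshold that depends on $\Gamma$. We treat only surfaces without boundary, we assume exact integration, and we report no computations.

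Section \ref{sec:prelim} fixes notation and derives the curvature formula. Section \ref{sec:mesh} states the hypotheses on the discrete data, and Section \ref{sec:method} defines the method. The curvature estimate is proved in Section \ref{sec:geo} and the flow estimates in Section \ref{sec:conv}. Section \ref{sec:lock} treats locking and sharpness. Three technical proofs are deferred to the appendices.

\section{Preliminaries}\label{sec:prelim}

All vector fields are tangential. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Gamma)$, and $\|\cdot\|_j$ for the norm of $H^j(\Gamma)$, $j\in\mathbb Z$. We often use the embeddings
\[
H^1\subset L^4,\qquad H^2\subset L^\infty,\qquad L^{4/3}\subset H^{-1},\qquad L^1\subset H^{-2},
\]
and the fact that multiplication by an $H^2$ function is bounded on $H^j$ for $|j|\le2$.

Let $J$ be the rotation by $\pi/2$, so that $J\bv=\bn\times\bv$ on an embedded surface. Set
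\[
\bv\wedge\bw=J\bv\cdot\bw,\qquad \bcurl\psi=J\nabla\psi,\qquad \curl\bv=-\dv J\bv .
\]
Then $(\curl\bv,\psi)=-(\bv,\bcurl\psi)$ and $\curl\bcurl=\Delta$. Let $Z$ be the space of divergence-free $L^2$ fields, and let $Z^j=Z\cap H^j$. The orthogonal projection $\Pi$ onto $Z$ is bounded on each $H^j$. By the Hodge theorem, $Z$ is the orthogonal sum of $\bcurl H^1$ and the $2\mathfrak g$-dimensional space of harmonic fields. We write $\bv\sim\bw$ if $\bv-\bw\in\bcurl H^1$.

Divergence-free fields satisfy the Weitzenb\"ock identity $\dv E(\bv)=\frac12\bcurl\curl\bv+K\bv$; see \cite{Reusken}. Hence, on $Z^1$,
\begin{equation}\label{eqn:ab}
\begin{split}
a(\bu,\bv)&:=(E(\bu),E(\bv))+(\bu,\bv)=b(\bu,\bv)-(K\bu,\bv),\\
b(\bu,\bv)&:=\tfrac12(\curl\bu,\curl\bv)+(\bu,\bv).
\end{split}
\end{equation}
Define $U\bff,G\bff\in Z^1$ by $a(U\bff,\bv)=b(G\bff,\bv)=(\bff,\bv)$ for all $\bv\in Z^1$. The solution of \eqref{eqn:Stokes} is $\bu=U\bff$, and
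\begin{equation}\label{eqn:G}
\bu=G(\bff+K\bu),\qquad -\tfrac12\bcurl\curl G\bff+G\bff=\Pi\bff .
\end{equation}
By elliptic regularity, $U$ and $G$ map $H^r$ boundedly into $Z^{r+2}$ for $r\ge0$. By duality they also map $H^{-2}$, and hence $L^1$, boundedly into $L^2$.

\subsection{A formula for the Gauss curvature}

\begin{definition}\label{def:inv}
Let $\bw_1,\dots,\bw_N$ be smooth divergence-free fields with no common zero, and let $\omega_j=\curl\bw_j$. We set
\begin{equation}\label{eqn:inv}
\varrho=\sum_{j}|\bw_j|^2,\qquad \ell=\log\varrho,\qquad
\bc=\frac1\varrho\sum_j\omega_j\bw_j,\qquad
Q_{jl}=\frac{\bw_j\cdot\bw_l-i\,\bw_j\wedge\bw_l}{\varrho}.
\end{equation}
For complex $N\times N$ matrix functions $A,X,Y$, and with $\wedge$ extended bilinearly, we set
\[
F(A,X,Y)=\im\sum_{j,l,m}A_{jl}\,\nabla X_{lm}\wedge\nabla Y_{mj}.
\]
\end{definition}

The last term in the next identity is the classical curvature form of a family of rank-one projections (cf.~\cite{ASS}). The point of the identity is that $\ell$, $\bc$ and $Q$ are pointwise functions of $g$, $\bw_j$ and $\omega_j$, and that no Christoffel symbol occurs.

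\begin{lemma}\label{lem:formula}
There holds
\begin{equation}\label{eqn:formula}
K=\curl\big(\tfrac12\bcurl\ell-\bc\big)+F(Q,Q,Q).
\end{equation}
\end{lemma}

\begin{proof}
Regard the tangent bundle as a complex line bundle, with $i=J$. Let $\be$ be a local unit field. Then $\nabla\be=i\theta\be$ for a real one-form $\theta$ with $d\theta=-K\,dA$. Write $\bw_j=z_j\be$, let $z$ be the column vector $(z_j)$, and put $s=z/\sqrt\varrho$. Thus $s^*s=1$ and $Q=ss^*$. With $D=d+i\theta$, define the real one-form
\[
\gamma=\varrho^{-1}\im(z^*Dz)=\im(s^*ds)+\theta .
\]
Put $\alpha=s^*ds=-(ds^*)s$. Since $\alpha\wedge\alpha=0$,
\[
\operatorname{tr}(Q\,dQ\wedge dQ)=(s^*dQ)\wedge(dQ\,s)=(\alpha s^*+ds^*)\wedge(ds-s\alpha)=ds^*\wedge ds .
\]
Therefore $d\gamma=(F(Q,Q,Q)-K)\,dA$.

Now use the subscripts $1,2$ for components along $\be$ and $i\be$. We have $(D_1-iD_2)z_j=\dv\bw_j+i\curl\bw_j=i\omega_j$ and $z^*Dz=\varrho(\frac12d\ell+i\gamma)$. Multiplying the first identity by $\bar z_j/\varrho$ and summing over $j$ gives
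\[
\tfrac12\partial_1\ell+\gamma_2+i\big(\gamma_1-\tfrac12\partial_2\ell\big)=c_2+ic_1 .
\]
So $\gamma$ is dual to the field $\bc-\frac12\bcurl\ell$, and $d\gamma=\curl(\bc-\frac12\bcurl\ell)\,dA$. Comparing the two expressions for $d\gamma$ proves the claim.
\end{proof}

We shall apply the formula to solutions $\bw\in Z^1$ of
\begin{equation}\label{eqn:eig}
(\curl\bw,\curl\bv)=\lambda(\bw,\bv)\qquad\forall\bv\in Z^1 .
\end{equation}
These are the harmonic fields and the curls of the nonconstant Laplace--Beltrami eigenfunctions. We list the eigenvalues as $0\le\lambda_1\le\lambda_2\le\cdots$.

\begin{lemma}\label{lem:N0}
There is $N_0$ such that $\lambda_{N_0}<\lambda_{N_0+1}$ and the first $N_0$ eigenfields have no common zero. If $\mathfrak g\ge1$, one can take $N_0=2\mathfrak g$.
\end{lemma}

\begin{proof}
The eigenfield expansion of a smooth divergence-free field converges uniformly. Hence at each point some eigenfield is nonzero, and the first claim follows by compactness. The second is the classical fact that the holomorphic one-forms on a compact Riemann surface of positive genus have no common zero \cite[Chapter III]{FK}.
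\end{proof}

\section{Approximate Geometries and Meshes}\label{sec:mesh}

We identify $\Gamma_h$ with $\Gamma$ by an orientation-preserving bi-Lipschitz map. This map is used only in the analysis. The metric of $\Gamma_h$ becomes a measurable metric $g_h(\bv,\bw)={\bf A}\bv\cdot\bw$ on $\Gamma$, and we set
\[
\mu=\sqrt{\det{\bf A}},\qquad \B=\mu^{-1}{\bf A}.
\]
A field $\hat\bv$ on $\Gamma_h$ is represented by its Piola transform $\bv=\mu\hat\bv$. This transform maps the divergence-free fields of $\Gamma_h$ onto $Z$, and it maps $\bcurl_{\Gamma_h}\psi$ to $\bcurl\psi$. The $L^2(\Gamma_h)$ inner products of functions and of fields become
\[
(\phi,\psi)_h=(\mu\phi,\psi),\qquad (\bv,\bw)_h=(\B\bv,\bw).
\]
The pointwise dot and wedge products on $\Gamma_h$ become $\mu^{-1}\B\bv\cdot\bw$ and $\mu^{-1}\bv\wedge\bw$.

Let $V_h$ be a finite-dimensional space of Lipschitz functions that contains the constants. Let $Z_h\subset Z$ be a space with $Z_h\cap\bcurl H^1=\bcurl V_h$. For an integer $k\ge2$, the precise form of \eqref{eqn:etaIntro} is
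\begin{equation}\label{eqn:eta}
\eta=\|g-g_h\|+\sup_{\bv\in Z^k,\ \|\bv\|_k=1}\ \inf_{\bv_h\in Z_h,\ \bv_h\sim\bv}\|\bv-\bv_h\| .
\end{equation}
The following is our only hypothesis on the discretization.

\begin{assumption}\label{ass}
For some $C_0\ge1$ and $\tau\in(0,1]$, there holds $C_0^{-1}g\le g_h\le C_0g$ and $\eta\le C_0\tau^k$.
\end{assumption}

The number $\tau$ is a parameter of the method. The choice $\tau^k\approx\eta$ gives \eqref{eqn:mainIntro}. We also fix an integer $N\ge N_0$. Unless stated otherwise, the constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $(\Gamma,g)$, $k$, $C_0$ and $N$. The same holds for the threshold in the phrase ``for small $\tau$''. In particular, $\mu^{\pm1}$ and $\B^{\pm1}$ are bounded, and
\begin{equation}\label{eqn:muB}
\|\mu-1\|+\|\B-\I\|\lesssim\tau^k .
\end{equation}

\subsection{Examples}\label{sec:ex}
On a triangulation, let $V_h$ be the Lagrange space of degree $p\ge1$, and let $Z_h$ consist of the fields that are locally curls of such functions. This is the divergence-free subspace of the Raviart--Thomas space of index $p-1$. Take $k=\max\{p,2\}$.

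A field $\bv\in Z^k$ has local stream functions $\psi$, unique up to constants. The Lagrange interpolant $I_h$ preserves constants. Hence $\bv_h=\bcurl I_h\psi$ and $\psi-I_h\psi$ are globally defined, and $\bv_h\sim\bv$. The second term of \eqref{eqn:eta} is therefore bounded by the scalar $H^1$ interpolation error. On a flat triangle $T$ of any shape, with diameter $h_T$ and circumradius $R_T$, one has \cite{KT}
\begin{equation}\label{eqn:KT}
|\psi-I_h\psi|_{W^{1,q}(T)}\le CR_Th_T^{p-1}|\psi|_{W^{p+1,q}(T)},\qquad q\in\{2,\infty\}.
\end{equation}

In the following examples $\Gamma\subset\bbR^3$ has signed distance function $d$. In (a)--(c) we assume that the closest point projection maps $\Gamma_h$ bijectively onto $\Gamma$, and we use it as the identification. Then $|g-g_h|\lesssim|d|+|\bn-\bn_h|^2$ when the right side is small \cite{Demlow09,HPW}.

\begin{itemize}
\item[(a)] On shape-regular interpolating surfaces of degree $k_g$, we have $\eta\lesssim h^p+h^{k_g+1}$ \cite{Demlow09}. If $2\le p\le k_g+1$, one can take $\tau=h$.
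\item[(b)] Marching tetrahedra meshes on a shape-regular bulk grid satisfy $|d|\lesssim h^2$, $|\bn-\bn_h|\lesssim h$ and the maximum angle condition, but no minimum angle condition \cite{ORX}. Thus $R_T\lesssim h$, and $\eta\lesssim h^2$ for $p=2$.
\item[(c)] Let $\Gamma_h$ be a polyhedron with vertices on $\Gamma$ and $R_T\le R$. Applying \eqref{eqn:KT} with $p=1$ to $d$ gives $|\bn-\bn_h|\lesssim R$ and $|d|\lesssim R^2$. Thus $\eta\lesssim R^2$ for $p=2$.
\item[(d)] Start from a shape-regular, quasi-uniform interpolating polyhedron and take $p=2$. Change its edge lengths by small relative amounts with root mean square $\varepsilon$, and identify the two surfaces by the piecewise affine map. The spaces do not change, so $\eta\lesssim h^2+\varepsilon$. In particular, moving each vertex along $\bn$ by at most $\delta\ll h$ changes squared edge lengths by $O(\delta h^2+\delta^2)$. Then $\varepsilon\lesssim\delta+\delta^2/h^2$ and $\eta\lesssim h^2+\delta^2/h^2$.
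\end{itemize}

\subsection{Approximation properties}
For an $L^2$ field $\bv$, define $\curl_h\bv\in V_h$ and $P_h\bv\in Z_h$ by
\[
(\curl_h\bv,\chi)_h=-(\bv,\bcurl\chi)_h\quad\forall\chi\in V_h,\qquad
(P_h\bv,\bw)_h=(\bv,\bw)\quad\forall\bw\in Z_h .
\]
For $\bv\in Z$, let $P_h^0\bv$ be the unique element of $Z_h$ with $P_h^0\bv\sim\bv$ and $(P_h^0\bv,\bw)_h=(\bv,\bw)$ for all $\bw\in\bcurl V_h$. On $Z_h$ we set
\[
b_h(\bv,\bw)=\tfrac12(\curl_h\bv,\curl_h\bw)_h+(\bv,\bw)_h,\qquad \tbar{\bv}^2=b_h(\bv,\bv).
\]

\begin{lemma}\label{lem:approx}
For $0\le j\le k$, $\bv\in Z^j$ and $q\in H^{j+1}$,
\[
\|(\B-\I)\bv\|+\|\bv-P_h\bv\|+\|\bv-P_h^0\bv\|\lesssim\tau^j\|\bv\|_j,\qquad
\inf_{\chi\in V_h}\|q-\chi\|_1\lesssim\tau^j\|q\|_{j+1}.
\]
\end{lemma}

\begin{proof}
Let $\bv'$ be the part of the eigenfield expansion of $\bv$ with $\lambda\le\tau^{-2}$. Then $\bv'\sim\bv$ and $\|\bv-\bv'\|+\tau^k\|\bv'\|_k\lesssim\tau^j\|\bv\|_j$. Apply Assumption \ref{ass} and \eqref{eqn:muB} to $\bv'$, using $H^k\subset L^\infty$. This gives $\bv_h\in Z_h$ with $\bv_h\sim\bv$ and
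\[
\|\bv-\bv_h\|+\|(\B-\I)\bv\|\lesssim\tau^j\|\bv\|_j .
\]
Both $\bw=P_h\bv-\bv_h$ and $\bw=P_h^0\bv-\bv_h$ satisfy $(\bw,\bw)_h=(\bv-\B\bv_h,\bw)$, which proves the first estimate. The second follows from the case $\bv=\bcurl q$ and Poincar\'e's inequality.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\bv_h\in Z_h$.
\begin{itemize}
\item[(i)] There is $\bv^\sharp\in Z^1$ with $\|\bv^\sharp\|_1+\tau^{-1}\|\bv_h-\bv^\sharp\|\lesssim\tbar{\bv_h}$.
\item[(ii)] If $\bv\in Z^1$ and $q=\curl\bv-\mu\curl_h\bv_h$, then $\|q\|_{-1}\lesssim\|\bv-\B\bv_h\|+\tau\|q\|$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\mu\curl_h\bv_h$ has mean zero. Let $\bv^\sharp$ be the sum of $\bcurl\Delta^{-1}(\mu\curl_h\bv_h)$ and the harmonic part of $\bv_h$. Then $\|\bv^\sharp\|_1\lesssim\tbar{\bv_h}$ and $\bv_h=P_h^0\bv^\sharp$. So (i) follows from Lemma \ref{lem:approx}.

For (ii), let $\by=\bcurl\Delta^{-1}q$, so that $\|q\|_{-1}\le\|\by\|$. For $\chi\in V_h$ we have $(\by,\bcurl\chi)=(\bv-\B\bv_h,\bcurl\chi)$. Hence the orthogonal projection of $\by$ onto $\bcurl V_h$ has norm at most $\|\bv-\B\bv_h\|$. The distance from $\by$ to this space is $\lesssim\tau\|\by\|_1\lesssim\tau\|q\|$.
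\end{proof}

\section{The Stream Function Method}\label{sec:method}

For $q\in L^2$, define $R_hq\in V_h$ and $S_hq\in V_h$ by
\begin{gather*}
(R_hq,\chi)_h+\tau(\bcurl R_hq,\bcurl\chi)_h=(q,\chi)_h\qquad\forall\chi\in V_h,\\
S_h=I-(I-R_h)^k=\sum_{j=0}^{k-1}(I-R_h)^jR_h .
\end{gather*}
This is the iterated Tikhonov filter \cite{EHN}. It is self-adjoint for $(\cdot,\cdot)_h$, and we apply it to complex matrices entry by entry. Let $M=\tau^{-1/2}$, and let $\Theta(x)=\max\{-M,\min\{x,M\}\}$. The method has three steps, all carried out on $\Gamma_h$.

\smallskip
\emph{Step 1.} Compute $(\cdot,\cdot)_h$-orthonormal eigenfields $\bw_{1,h},\dots,\bw_{N,h}\in Z_h$ for the $N$ smallest eigenvalues of
\[
(\curl_h\bw,\curl_h\bv)_h=\lambda(\bw,\bv)_h\qquad\forall\bv\in Z_h,
\]
and set $\omega_{j,h}=\curl_h\bw_{j,h}$.

\smallskip
\emph{Step 2.} Define $\varrho_h,\ell_h,\bc_h,Q_h$ pointwise by \eqref{eqn:inv}, using $\bw_{j,h}$, $\omega_{j,h}$ and the dot and wedge products of $\Gamma_h$. Set $\ell_h,\bc_h,Q_h$ to zero at points where $\varrho_h=0$, or where $|\ell_h|$ or the length of $\bc_h$ on $\Gamma_h$ exceeds $M$. Then put
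\begin{equation}\label{eqn:Kh}
\widetilde K_h=S_h\curl_h\big(\tfrac12\bcurl S_h\ell_h-\bc_h\big)+\mu^{-1}F(Q_h,S_hQ_h,S_hQ_h),\qquad K_h=\Theta(\widetilde K_h).
\end{equation}
Here $\mu^{-1}F$ is simply $F$ evaluated with the gradient and wedge product of $\Gamma_h$.

\smallskip
\emph{Step 3.} Find $\bu_h\in Z_h$ such that
\begin{equation}\label{eqn:method}
a_h(\bu_h,\bv):=b_h(\bu_h,\bv)-(K_h\bu_h,\bv)_h=(\bff_h,\bv)\qquad\forall\bv\in Z_h .
\end{equation}
Any $L^2$ load on $\Gamma_h$ takes this form, with $\bff_h$ its pullback as a one-form.

\begin{remark}
The eigenfields in Step 1 are the discrete harmonic fields and the curls of discrete Laplace--Beltrami eigenfunctions. For $\mathfrak g\ge1$ and $N=2\mathfrak g$ they are obtained from $2\mathfrak g$ Poisson problems. Step 2 takes at most $k(N^2+2)$ scalar solves with a single matrix. Neither step depends on $\bff$. With $\curl_h\bu_h$ as a second unknown, \eqref{eqn:method} is a symmetric system for two functions in $V_h$ and $2\mathfrak g$ numbers. On a polyhedron, the matrices depend only on the edge lengths.
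\end{remark}

We record two properties of the truncation. If $x=x_0+x_1+x_2$ and $|x_0|\le M/2$, then
\begin{equation}\label{eqn:trunc}
|\Theta(x)-x_0|\le\min\{|x_1|+|x_2|,\,2M\},\qquad |\Theta(x)-x|\le\frac{x_1^2}{2M}+|x_2| .
\end{equation}
The second follows from $|\Theta(x)-x|=(|x|-M)_+$ and $|x_1|-M/2\le x_1^2/(2M)$.

\subsection{Stability and accuracy of the auxiliary problems}
Let $\|q\|_\tau=\|q\|+\tau^{1/2}\|\nabla q\|$.

\begin{lemma}\label{lem:filter}
Whenever the right sides are finite,
\begin{gather}
\|S_hq\|_\tau\lesssim\sup_{\chi\in V_h}\frac{(q,\chi)_h}{\|\chi\|_\tau}\lesssim\min\big\{\|q\|,\ \tau^{-1/2}\|q\|_{L^{4/3}}\big\},\label{eqn:S1}\\
\|q-S_hq\|_\tau\lesssim\min\big\{\tau\|q\|_2,\ \tau^k\|q\|_{3k}\big\}.\label{eqn:S2}
\end{gather}
\end{lemma}

\begin{proof}
Testing with $\chi=R_hq$ gives the first inequality of \eqref{eqn:S1} for $R_h$. The second follows from $\|\chi\|_{L^4}\lesssim\tau^{-1/2}\|\chi\|_\tau$. In particular $R_h$ and $I-R_h$ are bounded in $\|\cdot\|_\tau$, so \eqref{eqn:S1} holds for $S_h$.

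Next let $r=q-R_h(q-\tau\Delta q)$. For $\chi\in V_h$,
\[
(r,\chi)_h+\tau(\bcurl r,\bcurl\chi)_h=\tau((\B-\I)\bcurl q,\bcurl\chi)+\tau((\mu-1)\Delta q,\chi).
\]
Strang's lemma, Lemma \ref{lem:approx} and \eqref{eqn:muB} give $\|r\|_\tau\lesssim\min\{\tau\|q\|_2,\tau^k\|q\|_{k+2}\}$. Since $(I-R_h)q=r-\tau R_h\Delta q$, we obtain $\|(I-R_h)q\|_\tau\lesssim\tau\|q\|_2$, and hence the first bound in \eqref{eqn:S2}. The same identity gives
\[
\|(I-R_h)^jq\|_\tau\lesssim\tau^k\|q\|_{k+2}+\tau\|(I-R_h)^{j-1}\Delta q\|_\tau,\qquad 1\le j\le k .
\]
Iterating this $k$ times gives the second bound.
\end{proof}

Define $G_h\bff\in Z_h$ by $b_h(G_h\bff,\bv)=(\bff,\bv)$ for all $\bv\in Z_h$. The next two lemmas are proved in Appendices \ref{app:hodge} and \ref{app:spec}.

\begin{lemma}\label{lem:hodge}
There holds
\begin{alignat}{2}
\|(G-G_h)\bff\|&\lesssim\tau^{r+2}\|\bff\|_r,\qquad&&0\le r\le k-2,\label{eqn:H1}\\
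\|\curl G\bff-\curl_hG_h\bff\|_1&\lesssim\tau^r\|\bff\|_r,&&0\le r\le k .\label{eqn:H2}
\end{alignat}
In particular, $\|G_h\bff\|\lesssim\|\bff\|_{-2}+\tau^2\|\bff\|$ and $\|\curl_hG_h\bff\|_1\lesssim\|\bff\|$.
\end{lemma}

\begin{lemma}\label{lem:spec}
Let $L\in\{G,U\}$. Let $L_h:L^2\to Z_h$ be symmetric and nonnegative for $(\cdot,\cdot)$, with $\|(L-L_h)\bff\|\lesssim\tau^{r+2}\|\bff\|_r$ for $r\in\{0,k-2\}$. Let $t_j$ and $t_{j,h}$ be the $j$th largest eigenvalues of $L$ and $L_h\B$. For small $\tau$ we have $|t_j-t_{j,h}|\lesssim\tau^k$, and every normalized eigenfield for $t_{j,h}$ lies within $L^2$ distance $O(\tau^k)$ of the eigenspace for $t_j$. The constants and the threshold may depend on $j$.
\end{lemma}

\section{Geometric consistency estimates}\label{sec:geo}

We first match the fields of Step 1 with smooth fields to which Lemma \ref{lem:formula} applies.

\begin{lemma}\label{lem:frames}
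For small $\tau$ there are solutions $\bw_j$ of \eqref{eqn:eig} with $\lambda=\lambda_j$, $1\le j\le N$, such that
\[
\|\bw_j-\bw_{j,h}\|+\|\curl\bw_j-\omega_{j,h}\|\lesssim\tau^k,\qquad \min_\Gamma\sum_j|\bw_j|^2\gtrsim1 .
\]
\end{lemma}

\begin{proof}
The $\bw_{j,h}$ are eigenfields of $G_h\B$ for its $N$ largest eigenvalues $t_{j,h}$. Lemmas \ref{lem:hodge} and \ref{lem:spec} give fields with $G\bw_j=t_j\bw_j$ and $\|\bw_j-\bw_{j,h}\|+|t_j-t_{j,h}|\lesssim\tau^k$. Moreover,
\[
\curl\bw_j-\omega_{j,h}=(\curl G-\curl_hG_h)\frac{\bw_j}{t_j}+\curl_hG_h\Big(\frac{\bw_j}{t_j}-\frac{\B\bw_{j,h}}{t_{j,h}}\Big),
\]
which is $O(\tau^k)$ by Lemma \ref{lem:hodge} and \eqref{eqn:muB}.

Finally, $(\bw_j,\bw_l)=\delta_{jl}+O(\tau^k)$. The fields $\bw_1,\dots,\bw_{N_0}$ lie in the span of the first $N_0$ eigenfields. If $\{\bw_j^0\}$ is a fixed orthonormal basis of this span, it follows that $\sum_{j\le N_0}|\bw_j|^2\ge\frac12\sum_{j\le N_0}|\bw^0_j|^2$ pointwise for small $\tau$. The right side is positive by Lemma \ref{lem:N0}.
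\end{proof}

\begin{theorem}\label{thm:K}
Under Assumption \ref{ass}, for small $\tau$,
\[
\|K-K_h\|_{-2}+\tau\|K-K_h\|\lesssim\tau^k .
\]
\end{theorem}

\begin{proof}
Form $\omega_j,\ell,\bc,Q$ from the fields of Lemma \ref{lem:frames}. These fields depend on $h$. However, they stay in a bounded subset of a fixed finite-dimensional space of smooth fields, and $\varrho\gtrsim1$. Hence $\ell,\bc,Q$ are uniformly bounded in every $C^m$. We compare \eqref{eqn:Kh} with \eqref{eqn:formula} in four steps.

\emph{Step (i), the pointwise quantities.} The function
\[
D=|g-g_h|+\sum_j\big(|\bw_j-\bw_{j,h}|+|\omega_j-\omega_{j,h}|\big)
\]
satisfies $\|D\|\lesssim\tau^k$. The expressions \eqref{eqn:inv} are smooth functions of the metric, the fields and the vorticities wherever $\varrho>0$. So there is $\varepsilon_0\gtrsim1$ such that, on $\{D\le\varepsilon_0\}$ and for small $\tau$, nothing is set to zero in Step 2 and
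\[
|\ell-\ell_h|+|\bc-\bc_h|+|Q-Q_h|\lesssim D .
\]
The set $\Omega=\{D>\varepsilon_0\}$ has area $\lesssim\tau^{2k}$. On it, $|Q-Q_h|\lesssim1$ and $|\ell-\ell_h|+|\bc-\bc_h|\lesssim M$. Since $k\ge2$,
\[
\|M1_\Omega\|\lesssim\tau^{k-1/2},\qquad \|M1_\Omega\|_{L^{4/3}}\lesssim\tau^{(3k-1)/2}\le\tau^{k+1/2}.
\]
Put $e_\ell=S_h\ell_h-\ell$ and $e_Q=S_hQ_h-Q$. We apply \eqref{eqn:S2} to $\ell$ and $Q$, and \eqref{eqn:S1} to the errors on $\Omega$ and on $\Gamma\setminus\Omega$ separately. This yields
\begin{equation}\label{eqn:step1}
\|e_\ell\|_\tau+\|e_Q\|_\tau+\|Q-Q_h\|+\|\bc-\bc_h\|_{L^{4/3}}+\tau^{1/2}\|\bc-\bc_h\|\lesssim\tau^k .
\end{equation}

\emph{Step (ii), the first term of \eqref{eqn:Kh}.} Let
\[
\by=\tfrac12\bcurl\ell-\bc,\qquad \by_h=\tfrac12\bcurl S_h\ell_h-\bc_h,\qquad \bs=\by-\B\by_h .
\]
By \eqref{eqn:step1} and \eqref{eqn:muB}, $\|\by-\by_h\|+\|\bs\|\lesssim\tau^{k-1/2}$. The function $q=\curl_h\by_h-\curl\by$ satisfies
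\begin{equation}\label{eqn:q}
(q,\chi)_h=(\bs,\bcurl\chi)+((1-\mu)\curl\by,\chi)\qquad\forall\chi\in V_h .
\end{equation}
Thus $\|S_hq\|\lesssim\tau^{k-1}$ by \eqref{eqn:S1}.

Now let $\|z\|_2=1$. We take $\chi=S_hz$ in \eqref{eqn:q} and use $\|\nabla(z-S_hz)\|\lesssim\tau^{1/2}$, which follows from \eqref{eqn:S2}. Then
\[
(S_hq,z)=(q,S_hz)_h+((1-\mu)S_hq,z)=(\bs,\bcurl z)+O(\tau^k).
\]
An integration by parts gives
\[
(\bs,\bcurl z)=((\I-\B)\by,\bcurl z)+(\by-\by_h,(\B-\I)\bcurl z)+\tfrac12(e_\ell,\Delta z)+(\bc_h-\bc,\bcurl z).
\]
Each term is $O(\tau^k)$. For the first we use \eqref{eqn:muB}, for the second Lemma \ref{lem:approx} with $j=1$, and for the last two \eqref{eqn:step1}. Therefore
\[
I_1:=S_h\curl_h\by_h-\curl\by=S_hq-(I-S_h)\curl\by
\]
satisfies $\|I_1\|_{-2}+\tau\|I_1\|\lesssim\tau^k$.

\emph{Step (iii), the second term of \eqref{eqn:Kh}.} The matrix $A=\mu^{-1}Q_h$ is bounded, and $\|A-Q\|\lesssim\tau^k$. Write $F(A,Q+e_Q,Q+e_Q)-F(Q,Q,Q)=I_2+I_3$, where
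\[
I_2=F(A-Q,Q,Q)+F(Q,e_Q,Q)+F(Q,Q,e_Q),\qquad |I_3|\lesssim|A-Q|\,|\nabla e_Q|+|\nabla e_Q|^2 .
\]
The term $I_2$ is linear in $A-Q$ and $\nabla e_Q$, with smooth coefficients. Hence \eqref{eqn:step1} gives
\[
\|I_2\|_{-1}+\tau^{1/2}\|I_2\|\lesssim\tau^k,\qquad \|I_3\|_{L^1}\lesssim\tau^{2k-1}.
\]

\emph{Step (iv), truncation.} By Lemma \ref{lem:formula}, $\widetilde K_h=K+(I_1+I_2)+I_3$. For small $\tau$ we have $|K|\le M/2$, so \eqref{eqn:trunc} gives
\[
|K_h-K|\le|I_1+I_2|+(2M|I_3|)^{1/2},\qquad
\|K_h-\widetilde K_h\|_{L^1}\lesssim\tau^{2k-3/2}+\tau^{2k-1}\lesssim\tau^k .
\]
The first inequality yields $\|K_h-K\|\lesssim\tau^{k-1}$. The second, together with Steps (ii) and (iii) and $L^1\subset H^{-2}$, yields $\|K_h-K\|_{-2}\lesssim\tau^k$.
\end{proof}

\begin{remark}\label{rem:defect}
The curvature of $g_h$ itself need not converge to $K$, even as a distribution. On the flat torus $(\bbR/2\pi\mathbb Z)^2$ put $z=x+iy$, and let $g_n=|\vartheta|^2$ with
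\[
\vartheta=dz+\beta\,d\bar z,\qquad \beta=n^{-1/2}e^{inx}\sin y .
\]
Then $g_n\to g$ uniformly. The structure equation $d\vartheta=-i\theta\wedge\vartheta$ gives $\theta=2\operatorname{Re}(\zeta\bar\vartheta)$, where $\zeta=-i\partial_z\beta/(1-|\beta|^2)$. In the sense of distributions, $\zeta\to0$ and $\zeta\bar\beta\to\frac12\sin^2y$. Hence the curvature forms $-d\theta$ converge to $\sin(2y)\,dx\wedge dy$, although $K=0$.
\end{remark}

\section{Convergence Analysis}\label{sec:conv}

\begin{theorem}\label{thm:Stokes}
Let Assumption \ref{ass} hold, and let $\tau$ be small. Then $a_h(\bv,\bv)\gtrsim\tbar{\bv}^2$ on $Z_h$. The solutions of \eqref{eqn:Stokes} and \eqref{eqn:method} satisfy
\begin{equation}\label{eqn:main}
\|\bu-\bu_h\|+\tau^{m+1}\|\curl\bu-\curl_h\bu_h\|_m\lesssim\tau^{r+2}\|\Pi\bff\|_r+\|\Pi(\bff-\bff_h)\|
\end{equation}
for $0\le r\le k-2$ and $m\in\{-1,0,1\}$.
\end{theorem}

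\begin{proof}
\emph{Stability.} Theorem \ref{thm:K} and \eqref{eqn:muB} give $\|K\I-K_h\B\|\lesssim\tau^{k-1}$. Since $|K_h|\le M$ and $G$ maps $L^1$ into $L^2$, Lemma \ref{lem:hodge} yields
\begin{equation}\label{eqn:close}
\|GK\bv-G_hK_h\B\bv\|\le\|G(K\I-K_h\B)\bv\|+\|(G-G_h)K_h\B\bv\|\lesssim\tau\|\bv\| .
\end{equation}
Let $s\in[0,1]$. By \eqref{eqn:ab}, $b(\bv,\bv)-s(K\bv,\bv)\ge\|\bv\|^2$ on $Z^1$, so $I-sGK$ is injective on $L^2$. As $GK$ is compact, $I-sGK$ is invertible, and the inverses are bounded uniformly in $s$. By \eqref{eqn:close}, the same holds for $I-sG_hK_h\B$ when $\tau$ is small.

It follows that the symmetric forms $b_h-s(K_h\,\cdot,\cdot)_h$ are nondegenerate on $Z_h$ for all $s\in[0,1]$. The form with $s=0$ is positive definite, and hence so is $a_h$. Its solution operator $U_h=(I-G_hK_h\B)^{-1}G_h$ is uniformly bounded on $L^2$, which means that $a_h(\bv,\bv)\gtrsim\|\bv\|^2$. Moreover, by Lemma \ref{lem:lift}(i),
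\[
|(K_h\bv,\bv)_h|\lesssim\|\bv\|^2+\|K-K_h\|\,\|\bv^\sharp\|_{L^4}^2+M\|\bv-\bv^\sharp\|^2\lesssim\|\bv\|^2+\tau\tbar{\bv}^2 .
\]
These two bounds give $a_h(\bv,\bv)\gtrsim\tbar{\bv}^2$.

\emph{Velocity error.} Suppose first that $\bff_h=\bff$ and $\|\bff\|_r=1$. Subtracting $\bu_h=G_h(\bff+K_h\B\bu_h)$ from the first identity in \eqref{eqn:G} gives
\[
(I-G_hK_h\B)(\bu-\bu_h)=(G-G_h)(\bff+K\bu)+G_h\br,\qquad \br=(K\I-K_h\B)\bu .
\]
We have $\|\br\|\lesssim\tau^{k-1}$. Writing $\br=(K-K_h)\bu+K_h(\I-\B)\bu$, we also have
\[
\|\br\|_{-2}\lesssim\big(\|K-K_h\|_{-2}+\|K_h\|\,\|\I-\B\|\big)\|\bu\|_2\lesssim\tau^k .
\]
Lemma \ref{lem:hodge} now yields $\|\bu-\bu_h\|\lesssim\tau^{r+2}$.

\emph{Vorticity error.} Let $\omega=\curl\bu$, $\omega_h=\curl_h\bu_h$ and $\xi=\omega-\omega_h$. Then
\[
\xi=(\curl G-\curl_hG_h)(\bff+K\bu)+\curl_hG_h\big(\br+K_h\B(\bu-\bu_h)\big).
\]
So $\|\xi\|_1\lesssim\tau^r$ by Lemma \ref{lem:hodge}, and in particular $\|\omega_h\|_1\lesssim1$.

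Next we apply Lemma \ref{lem:lift}(ii) to $q=\omega-\mu\omega_h=\mu\xi+(1-\mu)\omega$. We claim that $\|(1-\mu)\omega\|\lesssim\tau^{r+1}$. For $r\ge1$ this holds because $\omega\in L^\infty$. For $r=0$ it follows from $\|1-\mu\|_{L^4}\lesssim\tau^{k/2}\le\tau$. Also $\|\bu-\B\bu_h\|\lesssim\tau^{r+2}$ by Lemma \ref{lem:approx}, and $\|\xi-q\|_{-1}\lesssim\|(\mu-1)\omega_h\|_{L^{4/3}}\lesssim\tau^k$. Therefore
\[
\|\xi\|_{-1}\lesssim\tau^{r+2}+\tau\|\xi\| .
\]
Combined with $\|\xi\|^2\le\|\xi\|_{-1}\|\xi\|_1$, this gives $\|\xi\|\lesssim\tau^{r+1}$ and $\|\xi\|_{-1}\lesssim\tau^{r+2}$.

\emph{General loads.} The case $r=0$ shows that $\|U_h\bq\|+\|\curl_hU_h\bq\|_1\lesssim\|\bq\|$. Since $U=U\Pi$ and $U_h=U_h\Pi$, estimate \eqref{eqn:main} follows by linearity.
\end{proof}

The zeroth-order term in \eqref{eqn:Stokes} is usually included to avoid the Killing fields, whose number is hard to determine from $\Gamma_h$ \cite{BDL}. The next result determines it.

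\begin{corollary}\label{cor:killing}
Let $\sigma_j$ be the $j$th smallest eigenvalue of $(E(\bu),E(\bv))=\sigma(\bu,\bv)$ on $Z^1$. Let $\sigma_{j,h}$ be that of $a_h(\bu,\bv)-(\bu,\bv)_h=\sigma(\bu,\bv)_h$ on $Z_h$. For each fixed $j$ and small $\tau$, we have $|\sigma_j-\sigma_{j,h}|\le C_j\tau^k$. Moreover, for small $\tau$ the number of eigenvalues $\sigma_{j,h}\le\tau$ equals the dimension of the space of Killing fields. The corresponding normalized eigenfields lie within $L^2$ distance $O(\tau^k)$ of that space.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:Stokes}, Lemma \ref{lem:spec} applies to $U$ and $U_h$, with $t_j=(1+\sigma_j)^{-1}$ and $t_{j,h}=(1+\sigma_{j,h})^{-1}$. The Killing fields are the eigenfields with $\sigma_j=0$, and $\tau^k=o(\tau)$.
\end{proof}

We turn to the Navier--Stokes equations with viscosity $\nu>0$ and force $\bff\in L^2(0,t_*;L^2)$. With $\omega=\curl\bu$ we have $\nabla_{\bu}\bu=\omega J\bu+\frac12\nabla|\bu|^2$. The weak form is therefore
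\begin{equation}\label{eqn:NS}
(\partial_t\bu,\bv)+\nu(E(\bu),E(\bv))+(\omega J\bu,\bv)=(\bff,\bv)\qquad\forall\bv\in Z^1 .
\end{equation}
We seek $\bu_h(t)\in Z_h$, with $\omega_h=\curl_h\bu_h$, such that
\begin{equation}\label{eqn:NSh}
(\partial_t\bu_h,\bv)_h+\nu\big[a_h(\bu_h,\bv)-(\bu_h,\bv)_h\big]+(\Theta(\omega_h)J\bu_h,\bv)=(\bff,\bv)\qquad\forall\bv\in Z_h .
\end{equation}
The convective term equals the same expression formed on $\Gamma_h$, because the factors $\mu$ cancel. It is locally Lipschitz and grows at most linearly in $\bu_h$. So \eqref{eqn:NSh} has a unique solution on $[0,t_*]$ for each initial value.

\begin{theorem}\label{thm:NS}
Let $\bu\in H^1(0,t_*;Z^k)$ solve \eqref{eqn:NS} and have bounded vorticity. Let Assumption \ref{ass} hold, and suppose that $\|\bu(0)-\bu_h(0)\|\lesssim\tau^k$. Then, for small $\tau$,
\[
\max_{0\le t\le t_*}\|\bu(t)-\bu_h(t)\|\lesssim\tau^k .
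\]
Here the constant and the threshold also depend on $\bu$, $\nu$ and $t_*$.
\end{theorem}

\begin{proof}
Let $\bq=-\frac12\bcurl\omega+\bu-\Pi(K\bu)$, so that $\bq\in H^1(0,t_*;Z^{k-2})$ and $\bu=U\bq$. Put $\tilde\bu=U_h\bq$, $\br=\tilde\bu-\bu$ and $\xi=\curl_h\tilde\bu-\omega$. Theorem \ref{thm:Stokes} gives, uniformly in $t$,
\begin{equation}\label{eqn:proj}
\|\br\|+\|\xi\|_{-1}+\tau\|\xi\|+\tau^2\|\xi\|_1\lesssim\tau^k .
\end{equation}
Equation \eqref{eqn:NS} says that $\partial_t\bu+\nu(\bq-\bu)+\omega J\bu-\bff$ is orthogonal to $Z$, and hence to $Z_h$. Let $\be=\bu_h-\tilde\bu$ and $\vartheta=\Theta(\omega_h)-\omega$. We subtract the two equations and test with $\be$. Since $J\be\cdot\be=0$,
\begin{equation}\label{eqn:energy}
\begin{split}
\frac12\frac d{dt}(\be,\be)_h+\nu a_h(\be,\be)&=\nu(\be,\be)_h+((\partial_t-\nu)(\bu-\B\tilde\bu),\be)\\
&\qquad-(\omega J\br,\be)-(\vartheta J\br,\be)-(\vartheta J\bu,\be).
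\end{split}
\end{equation}
By Theorem \ref{thm:Stokes} and Lemma \ref{lem:approx}, the second and third terms on the right are $\lesssim\tau^k(1+\|\partial_t\bu\|_k)\|\be\|$. For the last two we use the following consequences of Lemma \ref{lem:lift}(i):
\begin{equation}\label{eqn:pair}
|(\by,\be)|\lesssim(\|\by\|_{-1}+\tau\|\by\|)\tbar{\be},\qquad
\int_\Gamma|y|\,|\be|\lesssim(\|y\|_{L^{4/3}}+\tau\|y\|)\tbar{\be}.
\end{equation}

Note that $\omega_h=\omega+\xi+\curl_h\be$, and that $|\omega|\le M/2$ for small $\tau$. By \eqref{eqn:trunc}, $|\vartheta|\le2M$ and $\|\vartheta\|\lesssim\tau^{k-1}+\tbar{\be}$. Thus $\|\vartheta\|_{L^4}\lesssim1+\tau^{-1/4}\tbar{\be}^{1/2}$, and \eqref{eqn:pair} gives
\[
|(\vartheta J\br,\be)|\lesssim(\|\vartheta\|_{L^4}+\tau M)\|\br\|\,\tbar{\be}\lesssim\tau^k\tbar{\be}+\tau^{k-1/4}\tbar{\be}^{3/2}.
\]
Again by \eqref{eqn:trunc}, $|\vartheta-\xi|\le\xi^2/(2M)+2|\curl_h\be|$. From \eqref{eqn:proj} and $\|\xi\|_{L^4}^2\lesssim\|\xi\|\,\|\xi\|_1$ we get
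\[
M^{-1}\big(\|\xi^2\|_{L^{4/3}}+\tau\|\xi^2\|\big)\lesssim\tau^{2k-2}\le\tau^k,\qquad
\|\xi J\bu\|_{-1}+\tau\|\xi J\bu\|\lesssim\tau^k .
\]
Hence $|(\vartheta J\bu,\be)|\lesssim(\tau^k+\|\be\|)\tbar{\be}$.

We insert these bounds into \eqref{eqn:energy} and use coercivity and Young's inequality. Since $\tau^{4k-1}\le\tau^{2k}$, the result is
\[
\frac d{dt}(\be,\be)_h\lesssim(\be,\be)_h+\tau^{2k}(1+\|\partial_t\bu\|_k^2).
\]
Gronwall's lemma and \eqref{eqn:proj} complete the proof.
\end{proof}

\section{Locking and Sharpness}\label{sec:lock}

We now compare \eqref{eqn:method} with the method of \cite{NW}. Let $\Gamma\subset\bbR^3$ be simply connected. Let $\Gamma_h^0$ be a family of shape-regular, quasi-uniform simplicial surfaces with vertices on $\Gamma$, each mapped bijectively onto $\Gamma$ by the closest point projection. Let $\delta=\delta(h)=o(h)$. We obtain $\Gamma_h^\delta$ by moving each vertex $x$ to $x+\delta\xi_x\bn(x)$, where the $\xi_x$ are independent and uniform on $[-1,1]$. The surfaces are identified as in Section \ref{sec:ex}(d). In this section constants may depend on the shape regularity and quasi-uniformity.

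On each face of $\Gamma_h^\delta$ let $H(\psi)=E(\bcurl\psi)$. On its boundary let $\bm m$ be the outward co-normal, and let $\bm t=J\bm m$. With all operators taken on $\Gamma_h^\delta$, the $C^0$ IP form is
\begin{align*}
A_h^\delta(\phi,\psi)&=\sum_T\int_T\big(H(\phi):H(\psi)+\nabla\phi\cdot\nabla\psi\big)+\sum_e\frac{\sigma}{h_e}\int_e\jump{\nabla\phi}\jump{\nabla\psi}\\
&\qquad-\sum_e\int_e\big(\avg{\bm t^\intercal H(\phi)\bm m}\jump{\nabla\psi}+\avg{\bm t^\intercal H(\psi)\bm m}\jump{\nabla\phi}\big).
\end{align*}
Here $\jump{\nabla\psi}$ is the sum of the two co-normal derivatives on $e$, and $\avg{\cdot}$ is the average. The penalty $\sigma$ is fixed and sufficiently large. Let $V_h$ be the Lagrange space of a fixed degree $p\ge2$. Let $\phi_h^\delta\in V_h/\bbR$ solve $A_h^\delta(\phi_h^\delta,\psi)=(\bff,\bcurl\psi)$ for all $\psi\in V_h$, with the load evaluated exactly on $\Gamma$. Finally let $\bu_h^\delta=\bcurl\phi_h^\delta\in Z$.

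\begin{theorem}\label{thm:lock}
Let $\bff$ be smooth, and let $h\to0$.
\begin{itemize}
\item[(i)] If $\delta/h^{3/2}\to0$, then $\|\bu-\bu_h^\delta\|\to0$ for every realization.
\item[(ii)] If $\delta/h^{3/2}\to\infty$, then $\mathbb E\|\bu_h^\delta\|^2\to0$.
\item[(iii)] Consider the method \eqref{eqn:method} on $\Gamma_h^\delta$ with $p=k=2$, $\tau=h+\delta/h$ and $\bff_h=\bff$. For small $h$ and every realization, $\|\bu-\bu_h\|\lesssim(h^2+\delta^2/h^2)\|\bff\|$.
\end{itemize}
\end{theorem}

Part (iii) is Theorem \ref{thm:Stokes} applied to Section \ref{sec:ex}(d). Parts (i) and (ii) are proved in Appendix \ref{app:lock}. The mechanism behind (ii) is that a vector transported around a vertex returns rotated by the angle defect. To state this, let $\bv$ be a tangential, piecewise $H^1$ field on a polyhedron. Let $[\bv]$ be its jump across an edge after the two adjacent faces are unfolded into a plane, and set
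\[
\mathcal E(\bv)=\sum_T\|E(\bv)\|_{L^2(T)}^2+h^{-1}\sum_e\|[\bv]\|_{L^2(e)}^2 .
\]

\begin{lemma}\label{lem:holonomy}
Consider a shape-regular, quasi-uniform polyhedron whose angle defects satisfy $|\kappa_x|\le\pi$. Let $\kappa_T$ be the minimum of $|\kappa_x|$ over the vertices of $T$. Then
\[
\sum_T\kappa_T^2\|\bv\|_{L^2(T)}^2\lesssim h^2\mathcal E(\bv).
\]
\end{lemma}

\begin{proof}
By Korn's inequality and the trace inequality, each face $T$ carries an infinitesimal rigid motion $\br_T$ with
\[
h^{-2}\|\bv-\br_T\|_{L^2(T)}^2+h^{-1}\|\bv-\br_T\|_{L^2(\partial T)}^2\lesssim\|E(\bv)\|_{L^2(T)}^2 .
\]
The jump $[\br]$ is affine on each edge, so $\sum_e\|[\br]\|_{L^\infty(e)}^2\lesssim\mathcal E(\bv)$. Let $x$ be a vertex of $T$, and unfold the faces around $x$ one after another. After a full turn we reach a copy of $T$ rotated by $-\kappa_x$. Hence
\[
2|\sin(\kappa_x/2)|\,|\br_T(x)|\le\sum_{e\ni x}\|[\br]\|_{L^\infty(e)} .
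\]
Since $\|\br_T\|_{L^2(T)}^2\lesssim h^2\sum_{x\in T}|\br_T(x)|^2$, the claim follows by summing over $T$.
\end{proof}

The proof of Theorem \ref{thm:lock}(ii) uses the method only through the energy bound $\|\bv\|^2+\mathcal E(\bv)\lesssim(\bff,\bv)$ for the discrete velocity. It therefore applies to the $\bm H(\dv)$-conforming IP method of \cite{DK} as well.

\begin{remark}
Both terms of $\eta$ are needed in the velocity estimate. The operator $U$ maps $Z^{k-2}$ isomorphically onto $Z^k$, so no method with values in $Z_h$ can beat the best approximation error for $Z^k$. For the metric term, note that the datum $g_h=g$ is within $O(\varepsilon)$ of both $g$ and $(1+\varepsilon)g$. Take as force the one-form $g(\bw,\cdot)$, where $\bw$ is a Stokes eigenfield with $\sigma_j>0$. The Piola transforms of the two exact velocities are $\bw/(1+\sigma_j)$ and $\bw/(1+\sigma_j/(1+\varepsilon))$. So every method has an error of order at least $\varepsilon$ on one of the two surfaces.
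\end{remark}

\begin{remark}\label{rem:tau}
Some information on the accuracy of the data, such as $\tau$, must be supplied. On $\bbR^2/\mathbb Z^2$ take the force $dx$ and the metrics $g_n=dx^2+\alpha_n^2dy^2$, where $\alpha_n=1+n^{-1/2}\sin(2\pi nx)$. By symmetry and incompressibility, the exact velocity is $c_n\alpha_n^{-1}\partial_x$. Testing with $\alpha_n^{-1}\partial_x$ gives
\[
c_n^{-1}=\int_0^1\big(2(\alpha_n')^2\alpha_n^{-3}+\alpha_n^{-1}\big)\,dx\to\infty .
\]
Thus the velocities tend to zero, while $g_n$ tends uniformly to the flat metric, whose velocity is $\partial_x$. Now consider a scheme that receives only the discrete metric, the spaces and the load, and that converges for each $g_n$. A diagonal argument gives data with $\eta\to0$ for the flat torus on which this scheme converges to zero.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:hodge}}\label{app:hodge}

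Since $\bcurl V_h\subset Z_h$, the definition of $G_h$ is equivalent to
\begin{equation}\label{eqn:Gh}
-\tfrac12\bcurl\curl_hG_h\bq+G_h\bq=P_h\bq=P_h\Pi\bq .
\end{equation}
Together with the energy estimate $\tbar{G_h\bq}\lesssim\|\bq\|$, this gives
\begin{equation}\label{eqn:Ghreg}
\|G_h\bq\|+\|\curl_hG_h\bq\|_1\lesssim\|\bq\| .
\end{equation}

\emph{Estimate \eqref{eqn:H1}.} Let $\|\bff\|_r=1$, $\bu=G\bff$ and $\omega=\curl\bu$. Let $\tilde\omega\in V_h$ have mean zero and satisfy $\bcurl\tilde\omega=P_h^0\bcurl\omega$. The field $\bs=\bcurl\omega-\B\bcurl\tilde\omega$ is orthogonal to $\bcurl V_h$. By Lemma \ref{lem:approx}, $\|\bs\|\lesssim\tau^r$ and $\|\tilde\omega\|_1\lesssim1$.

Let $\by\in Z^2$ and $\by_h\in Z_h$ with $\by_h\sim\by$. Then $\by_h-P_h^0\by\in\bcurl V_h$, and so
\[
(\bs,\by_h)-(\bcurl(\omega-\tilde\omega),\by)=(\bs,P_h^0\by-\by)+(\bcurl\tilde\omega,(\I-\B)\by)=O(\tau^{r+2}\|\by\|_2).
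\]
In the last step we used $\|(\I-\B)\by\|\lesssim\tau^k\|\by\|_{L^\infty}$. We apply this identity in two ways. With $\by=\bcurl\psi$ for $\psi\in H^3$ and $\by_h=0$, it gives $\|\omega-\tilde\omega\|_{-1}\lesssim\tau^{r+2}$. With $\by$ the harmonic part of $\by_h$, the second term on the left vanishes. Since also $\|(1-\mu)\tilde\omega\|_{L^{4/3}}\lesssim\tau^k$, we obtain
\begin{equation}\label{eqn:res}
\|\omega-\mu\tilde\omega\|_{-1}\lesssim\tau^{r+2},\qquad |(\bs,\by_h)|\lesssim\tau^{r+2}\|\by_h\|\quad\forall\by_h\in Z_h .
\end{equation}

Now let $\be=P_h\bu-G_h\bff$. For $\chi\in V_h$ we have $(\curl_hP_h\bu,\chi)_h=(\omega,\chi)$. By \eqref{eqn:G} and the definition of $\curl_h$, every $\bv\in Z_h$ therefore satisfies
\[
2b_h(\be,\bv)=(\omega,\curl_h\bv)+(\bcurl\omega,\bv)=(\omega-\mu\tilde\omega,\curl_h\bv)+(\bs,\bv).
\]
For $\bv=G_h\be$ the left side is $2\|\be\|^2$. Thus \eqref{eqn:Ghreg} and \eqref{eqn:res} give $\|\be\|\lesssim\tau^{r+2}$. Lemma \ref{lem:approx} gives the same bound for $\bu-P_h\bu$.

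\emph{Estimate \eqref{eqn:H2}.} Let $\omega_h=\curl_hG_h\bff$. By \eqref{eqn:G} and \eqref{eqn:Gh},
\[
\tfrac12\bcurl(\omega-\omega_h)=(G-G_h)\bff-(I-P_h)\Pi\bff .
\]
For $0\le r\le k$ the right side is $O(\tau^r\|\bff\|_r)$, by \eqref{eqn:H1} and Lemma \ref{lem:approx}. Finally, $\int_\Gamma(\omega-\omega_h)=\int_\Gamma(\mu-1)\omega_h=O(\tau^k\|\bff\|)$, and Poincar\'e's inequality completes the proof. \qed

\section{Proof of Lemma \ref{lem:spec}}\label{app:spec}

We follow the standard argument for spectral approximation \cite{BO}. The operator $L_h\B$ has finite rank, and it is self-adjoint and nonnegative for $(\cdot,\cdot)_h$. Write
\[
L-L_h\B=(L-L_h)+(L_h-L)(\I-\B)+L(\I-\B).
\]
Since $L$ maps $L^1$ into $L^2$, this operator has norm $O(\tau^2)$ on $L^2$. On the eigenspace of $L$ for $t_j$, which consists of smooth fields, it has norm $O(\tau^k)$.

As $L$ is self-adjoint, the spectrum of $L_h\B$ lies within $O(\tau^2)$ of that of $L$. Around each of the distinct values among $t_1,\dots,t_j$, fix a small circle that isolates it in the spectrum of $L$. The associated Riesz projections of $L$ and $L_h\B$ differ by $O(\tau^2)$, so they have equal rank for small $\tau$. Hence $t_{j,h}$ lies inside the circle around $t_j$.

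Let $\mathcal P$ and $\mathcal P_h$ be the two projections for that circle. A normalized eigenfield for $t_{j,h}$ has the form $\bw_h=\mathcal P_h\bw$, with $\bw=\mathcal P\bw$ and $\|\bw\|\approx1$. By the resolvent identity,
\[
\bw-\bw_h=\frac1{2\pi i}\oint\frac{(z-L_h\B)^{-1}(L-L_h\B)\bw}{z-t_j}\,dz=O(\tau^k).
\]
The eigenvalue estimate follows from $(t_j-t_{j,h})\bw=(L-L_h\B)\bw+(L_h\B-t_{j,h})(\bw-\bw_h)$. \qed

\section{Proof of Theorem \ref{thm:lock}}\label{app:lock}

\emph{Part (i).} On $\Gamma_h^0$ define
\[
\|\psi\|_*^2=\sum_T\|\nabla\psi\|_{H^1(T)}^2+h^{-1}\sum_e\|\jump{\nabla\psi}\|_{L^2(e)}^2 .
\]
We use two results of Neilan and Wan for the unperturbed mesh. First, $A_h^0(\psi,\psi)\gtrsim\|\psi\|_*^2$ on $V_h$ \cite[Proposition 4.2 and Lemma 4.3]{NW}. Second, $\|\bu-\bu_h^0\|\to0$ \cite[Corollary 6.4]{NW}.

Let $\varepsilon=\delta+\delta^2/h^2$, so that $\varepsilon=o(h)$. In suitable orthonormal coordinates, the affine map between corresponding faces of $\Gamma_h^0$ and $\Gamma_h^\delta$ has matrix $\I+O(\varepsilon)$. So lengths and areas change by factors $1+O(\varepsilon)$. The tensor $H(\psi)$ and its edge components change by $O(\varepsilon)|\nabla^2\psi|$. The gradient and each co-normal derivative change by $O(\varepsilon)|\nabla\psi|$. Using $h\|q\|_{L^2(\partial T)}^2\lesssim\|q\|_{L^2(T)}^2$ for polynomials $q$, we obtain
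\[
|A_h^\delta(\phi,\psi)-A_h^0(\phi,\psi)|\lesssim\frac\varepsilon h\|\phi\|_*\|\psi\|_*\qquad\forall\phi,\psi\in V_h .
\]
Hence $\|\phi_h^\delta-\phi_h^0\|_*\lesssim(\varepsilon/h)\|\bff\|\to0$.

\smallskip
\emph{Part (ii).} We first show that most angle defects of $\Gamma_h^\delta$ are large. Let $\alpha(\bp,\bq)$ be the angle between two independent vectors, and let $\bm\nu$ be a unit normal to their plane. Then
\[
\cos\alpha(\bp+s\bm\nu,\bq+t\bm\nu)=\frac{\bp\cdot\bq+st}{(|\bp|^2+s^2)^{1/2}(|\bq|^2+t^2)^{1/2}},
\]
so $\partial_s\partial_t\alpha=-1/|\bp\times\bq|$ at $s=t=0$.

Fix a face with vertices $x,x',x''$, and condition on all the variables except $(a,b)=(\xi_{x'},\xi_{x''})$. Among the angles at $x$, only the one in this face depends on both $a$ and $b$. The vectors $\bn(x')$ and $\bn(x'')$ differ from the normal of the face by $o(1)$, uniformly in $a$ and $b$. By shape regularity, the second derivatives of $\alpha$ are $O(h^{-2})$. Therefore, for small $h$ and some $c>0$,
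\[
\partial_a\partial_b\kappa_x\ge\Lambda:=c\,\delta^2/h^2\qquad\text{on }[-1,1]^2 .
\]

Let $P$ be the conditional probability that $|\kappa_x|<t$, and let $(a',b')$ be an independent copy of $(a,b)$. By two applications of the Cauchy--Schwarz inequality, the probability that $|\kappa_x|<t$ at all four points of $\{a,a'\}\times\{b,b'\}$ is at least $P^4$. On this event $\Lambda|a-a'|\,|b-b'|\le4t$, which has probability $\lesssim(t/\Lambda)^{1/2}$. Thus $P\lesssim(t/\Lambda)^{1/8}$.

Choose $t=(h\Lambda)^{1/2}$. The hypothesis $\delta/h^{3/2}\to\infty$ gives $h/t=t/\Lambda\to0$. Hence the union $\Omega$ of the faces with $\kappa_T<t$ satisfies $\mathbb E|\Omega|\to0$.

Next, $\|g-g_h\|_{L^\infty}\to0$ uniformly over all realizations. The angles at each vertex, measured in $g$, sum to $2\pi$. So $|\kappa_x|\le\pi$ for small $h$, and Lemma \ref{lem:holonomy} applies. Let $\bv$ be the curl of $\phi_h^\delta$ on $\Gamma_h^\delta$, whose Piola transform is $\bu_h^\delta$. Since $\phi_h^\delta$ is continuous, $|[\bv]|=|\jump{\nabla\phi_h^\delta}|$. The polynomial trace inequality and Young's inequality give, for $\sigma$ large,
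\[
\|\bu_h^\delta\|^2+\mathcal E(\bv)\lesssim A_h^\delta(\phi_h^\delta,\phi_h^\delta)=(\bff,\bu_h^\delta).
\]
In particular, the left side is bounded in terms of $\bff$. We now split the load into the integrals over $\Omega$ and its complement, and use Lemma \ref{lem:holonomy} on the complement. With constants depending on $\bff$,
\[
\|\bu_h^\delta\|^2\lesssim|\Omega|^{1/2}\|\bu_h^\delta\|+\frac ht\,\mathcal E(\bv)^{1/2}\lesssim|\Omega|^{1/2}+\frac ht .
\]
Taking expectations proves (ii). \qed

\end{document}
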